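# A GEOMETRIC MIXTURE REPRESENTATION OF $\pi$ WITH APPLICATIONS IN PERFECT SAMPLING

Claude

*Autonomous unpublished manuscript*

Let $X$ be a Markov chain on a general state space with invariant probability measure $\pi$, satisfying a one-step minorization condition with constant $\varepsilon$ and a geometric drift condition with rate $\lambda$. Hobert and Robert [*Ann. Appl. Probab.* **14** (2004) 1295–1305] used these conditions to sample from an approximation to $\pi$. Later versions of their method are exact but have infinite expected running time. We show that if $X$ is reversible, then $\pi$ is a mixture with geometric weights, whose components can be simulated by means of a killed branching process. This yields an exact draw from $\pi$ in an expected number of steps that is at most $65/[\varepsilon(1-\lambda)]$, which is optimal up to the constant. If the drift function can be evaluated, the running time can also be given an exponential tail. Reversibility cannot be dropped: there are nonreversible families, with common drift and minorization conditions, on which every exact sampler that learns about the chain by simulating it has infinite expected running time.

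**1. Representing $\pi$ as a geometric mixture.** Let $X=\{X_n:n=0,1,\ldots\}$ be a Markov chain on $(\mathsf X,\mathcal B(\mathsf X))$ with transition kernel $P$. We assume throughout that $X$ is $\pi$-irreducible and positive Harris recurrent, with invariant probability measure $\pi$ [Meyn and Tweedie (1993)]. We are concerned with the *minorization condition*

$$
P(x,\cdot)\ge\varepsilon\nu(\cdot)\qquad\forall x\in C, \tag{1}
$$

where $\pi(C)>0$, $\varepsilon\in(0,1]$ and $\nu$ is a probability measure, and with the *drift condition*

$$
PV(x)\le\lambda V(x)+bI_C(x)\qquad\forall x\in\mathsf X, \tag{2}
$$

where $V:\mathsf X\to[1,\infty)$, $\lambda\in(0,1)$ and $b<\infty$.

Put $H(x,\cdot)=P(x,\cdot)-\varepsilon I_C(x)\nu(\cdot)$. A *tour* $X_1,\ldots,X_\tau$ of the split chain of Athreya and Ney (1978) and Nummelin (1978) starts from $\nu$ and moves according to $H$, ending with probability $\varepsilon$ at each visit to $C$. By Kac's theorem, $E(\tau)=1/[\varepsilon\pi(C)]$. Theorem 1 of Hobert and Robert (2004) states that

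$$
\pi=\sum_{t=1}^\infty p_tQ_t=\varepsilon\pi(C)\sum_{t=1}^\infty\nu H^{t-1}, \tag{3}
$$

where $p_t=\Pr(\tau\ge t)/E(\tau)$ and $Q_t$ is the distribution of $X_t$ given $\tau\ge t$.

We measure the cost of a sampler by the number, $N$, of *steps* it uses, a step being one draw from $\nu$ or one transition of $X$ or of the split chain. Our samplers may test membership of $C$, generate auxiliary uniform variables and restart the chain from a state already visited.

When $C=\mathsf X$, the weights in (3) are geometric [see also Breyer and Roberts (2001)], and (3) leads to the perfect sampler of Murdoch and Green (1998). Otherwise the weights are unknown. Theorem 3 of Hobert and Robert (2004) uses (2) to truncate the mixture, giving a draw within $\gamma$ of $\pi$ in total variation at a cost of order $\log(1/\gamma)$; see also Hobert, Jones and Robert (2006). Following Asmussen, Glynn and Thorisson (1992), Blanchet and Meng (2005) and Flegal and Herbei (2012) removed the error by means of a Bernoulli factory [Keane and O'Brien (1994)]. Their algorithms have $E(N)=\infty$ whenever $\tau$ is unbounded, because component $t$ is chosen with probability $p_t$ and requires $1/\Pr(\tau\ge t)$ tours on average.

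Finite expected cost has been achieved under other assumptions. Lee, Doucet and Łatuszyński (2014) treat uniformly ergodic chains with a singleton atom. Göbel, Liu, Manurangsi and Pappik (2024) treat finite state spaces on which the relevant probabilities can be computed exactly. Kendall (2004) showed that dominated coupling from the past is possible in principle for geometrically ergodic chains, but this requires a coupling of the paths from different states, which the ability to simulate $P$ does not provide.

We ask whether (1) and (2) allow exact sampling with $E(N)<\infty$. The answer is yes when $X$ is *reversible*, that is, when $\pi(dx)P(x,dy)$ is symmetric (Sections 2 and 3). In general it is no (Section 4). To our knowledge, both answers are new.

For reversible chains we need only a consequence of (2). With $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denoting the inner product and norm of $L^2(\pi)$, it is

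$$
\langle f,Pf\rangle\le\lambda\|f\|^2\qquad\text{for all }f\in L^2(\pi)\text{ that vanish on }C. \tag{4}
$$

This implication is well known [see, e.g., Taghvaei and Mehta (2022)]. To verify it, integrate

$$
2f(x)f(y)\le f(x)^2\frac{V(y)}{V(x)}+f(y)^2\frac{V(x)}{V(y)}
$$

against $\pi(dx)P(x,dy)$ and use symmetry, which gives $\langle f,Pf\rangle\le\pi(f^2PV/V)\le\lambda\|f\|^2$.

Assume now that $X$ is reversible and satisfies (4). Let $m$ be the smallest positive integer with $\lambda^m\le1/6$. Since $\log6<2$,

$$
m\le\frac3{1-\lambda},\qquad m+1\le\frac4{1-\lambda}. \tag{5}
$$

Let $\dagger$ be a point outside $\mathsf X$. A *block from $x$* is obtained by running the chain from $X_0=x$. Its value is $\dagger$ if one of $X_0,\ldots,X_m$ lies in $C$, and $X_m$ otherwise. It costs at most $m$ steps. Let $K(x,\cdot)$ be the distribution of this value restricted to $\mathsf X$, and let $h(x)=1-K(x,\mathsf X)$.

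As an operator, $K=P_*^m$, where $P_*=I_{C^c}PI_{C^c}$. The operator $P_*$ is self-adjoint, and $|\langle f,P_*f\rangle|\le\langle|f|,P_*|f|\rangle\le\lambda\|f\|^2$. Therefore

$$
\pi(dx)K(x,dy)\text{ is symmetric}\quad\text{and}\quad\|K\|\le1/6. \tag{6}
$$

A *tree from $x$* is grown as follows. The root has label $x$. A vertex labeled $\dagger$ is a leaf. A vertex with label $y\in\mathsf X$ has two children, labeled by independent blocks from $y$. For $x\in\mathsf X$, the expected number of vertices that are not leaves is

$$
G(x)=\sum_{j=0}^\infty2^jK^j1(x),\qquad\text{and}\qquad\pi(G)\le\sum_{j=0}^\infty3^{-j}=\frac32 \tag{7}
$$

by (6). The set $\{G<\infty\}$ thus has full measure. Since $G=1+2KG$, a block started in this set ends in it or at $\dagger$. We restrict attention to this set, so that all trees are almost surely finite.

Let $\ell_x$ be the number of leaves of a tree from $x$; in particular, $\ell_\dagger=1$. Using independent trees, define

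$$
a(x,y)=E\left[\frac{\ell_y}{\ell_x+\ell_y}\right],\qquad x,y\in\mathsf X\cup\{\dagger\}.
$$

This is the acceptance rule of Barker (1965) with random weights, and it satisfies $a(x,y)+a(y,x)=1$.

In a *tournament from $x$*, we draw three independent blocks from $x$, grow independent trees from them, and select one block, the *winner*, with probability proportional to its number of leaves. Let $S(x,\cdot)$ be the distribution of the winner restricted to $\mathsf X$. Finally, put

$$
\mu(dy)=h(y)\,a(\dagger,y)\,\pi(dy).
$$

**THEOREM 1.** *Assume that $X$ is reversible and that* (4) *holds. Then, for every $A\in\mathcal B(\mathsf X)$,*

$$
\pi(A)=3\sum_{t=1}^\infty2^{-t}\,\mu S^{t-1}(A). \tag{8}
$$

PROOF. Let $Y_1,Y_2,Y_3$ be the blocks in a tournament from $x$, and let $l_1,l_2,l_3$ be their leaf counts. By the definition of a tree, $l_2+l_3$ has the distribution of $\ell_x$, and it is independent of $(Y_1,l_1)$. Hence the first block wins with conditional probability $a(x,Y_1)$ given $Y_1$. The three blocks are exchangeable, so

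$$
S(x,dy)=3K(x,dy)\,a(x,y)\qquad\text{and}\qquad E[a(x,Y_1)]=1/3.
$$

The second identity gives $E[a(Y_1,x)]=2/3$. Renaming the variables, this says that

$$
h(y)\,a(\dagger,y)+\int_{\mathsf X}K(y,dx)\,a(x,y)=\frac23 .
$$

Integrate over $y\in A$ with respect to $\pi$. By the symmetry in (6),

$$
\mu(A)+\tfrac13\pi S(A)=\tfrac23\pi(A),
$$

that is, $\pi=\frac32\mu+\frac12\pi S$. Iterating $n$ times produces the first $n$ terms of (8) and the remainder $2^{-n}\pi S^n$, whose mass is at most $2^{-n}$. $\square$

The components in (8) are subprobability measures, but this is harmless because lost mass can be treated as rejection. The gain over (3) is that the weights are known and each application of $S$ has bounded average cost.

**2. The reversible case: perfect sampling.** To use (8), we need draws from the measure $h\pi$, defined by $(h\pi)(dy)=h(y)\pi(dy)$. Reversibility lets us obtain them by running outward from $C$.

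ALGORITHM I.

1. Simulate a tour and let $z_0$ be its last state.
2. Draw $J$ uniformly from $\{0,\ldots,m\}$ and simulate $z_1,\ldots,z_J$ from $z_0$ using $P$. As soon as one of $z_1,\ldots,z_J$ lies in $C$, stop and declare failure. If none does, return $z_J$.

**LEMMA 1.** *Assume that $X$ is reversible and that* (1) *holds. Then Algorithm I returns a point of $A$ with probability*

$$
\frac{(h\pi)(A)}{(m+1)\pi(C)}.
$$

*The expected costs of its first and second parts are at most $1/[\varepsilon\pi(C)]$ and $1/\pi(C)$, respectively.*

PROOF. By (3),

$$
\Pr(z_0\in A)=\varepsilon\sum_{t=1}^\infty\nu H^{t-1}(A\cap C)=\frac{\pi(A\cap C)}{\pi(C)}.
$$

Decomposing according to the first visit to $C$ and then reversing time, we obtain

$$
\begin{aligned}
(h\pi)(A)&=\sum_{j=0}^m\Pr\nolimits_\pi(X_0\in A;\ X_0,\ldots,X_{j-1}\notin C;\ X_j\in C)\\
&=\sum_{j=0}^m\Pr\nolimits_\pi(X_0\in C;\ X_1,\ldots,X_j\notin C;\ X_j\in A).
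\end{aligned}
$$

This proves the first assertion. The first part costs $\tau$ steps. The second costs no more than the return time to $C$ from $\pi(\cdot\mid C)$, whose mean is $1/\pi(C)$ by Kac's theorem. $\square$

Below, $\mathrm{Geo}(1/2)$ is the distribution with mass $2^{-t}$ at $t=1,2,\ldots$, and "start again" means go back to the beginning with fresh randomness.

ALGORITHM II.

1. Run Algorithm I. If it fails, start again. Otherwise, call its output $x_1$.
2. Grow a tree from $x_1$ and count its leaves, $\ell$. With probability $1/(1+\ell)$, start again.
3. Draw $t\sim\mathrm{Geo}(1/2)$. For $n=1,\ldots,t-1$, let $x_{n+1}$ be the winner of a new tournament from $x_n$, starting again if the winner is $\dagger$. Return $x_t$.

The following is our main result.

**THEOREM 2.** *Assume that $X$ is reversible and satisfies* (1) *and either* (2) *or* (4). *Then Algorithm II terminates almost surely, its output has distribution exactly $\pi$, and*

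$$
E(N)\le3(m+1)\left(1+\frac1\varepsilon\right)+\frac{27}2m\le\frac{65}{\varepsilon(1-\lambda)}. \tag{9}
$$

PROOF. The algorithm consists of i.i.d. *attempts*. Put $q=1/[3(m+1)\pi(C)]$. By Lemma 1, an attempt passes its second part with $x_1\in A$ with probability $3q\mu(A)$. By Theorem 1, it therefore returns a point of $A$ with probability

$$
3q\sum_{t=1}^\infty2^{-t}\mu S^{t-1}(A)=q\,\pi(A).
$$

Thus the number of attempts is geometric with mean $1/q$, and the output has distribution $\pi$.

Consider the expected cost of one attempt. Algorithm I contributes at most $(1+1/\varepsilon)/\pi(C)$ steps. A tree from $x$ uses $2G(x)$ blocks on average, so by (7) the second part contributes $6q\,\pi(hG)\le9q$ blocks.

A tournament from $x$ uses $3+6KG(x)=3G(x)$ blocks on average. The probability that the $n$th tournament is played, and starts from a point of $A$, is $3q\,2^{-n}\mu S^{n-1}(A)$. By (8), these probabilities sum over $n$ to $q\pi(A)$. The third part therefore contributes $3q\,\pi(G)\le9q/2$ blocks.

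By Wald's identity, $E(N)$ is the expected cost of an attempt divided by $q$. This gives the first inequality in (9), and the second follows from (5). $\square$

Neither $b$ nor $V$ enters the algorithm or the bound, and $\pi(C)$ need not be known.

REMARK 1. The minorization condition serves only to produce $z_0\sim\pi(\cdot\mid C)$, and any other way of doing so may be substituted. For example, if $X$ is aperiodic and (1) holds with $P^k$ in place of $P$, we can use a tour of the split $k$-step chain. This multiplies the bound (9) by at most $k$.

Also, if $P$ has spectral gap at least $g\in(0,1)$, then (4) holds with $\lambda=1-g\pi(C)$, because $\operatorname{Var}_\pi(f)\ge\pi(C)\|f\|^2$ when $f$ vanishes on $C$. A geometrically ergodic reversible chain has a spectral gap [Roberts and Rosenthal (1997)]. Every such chain is therefore covered, given a minorization that can be simulated and a valid value of $\lambda$.

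REMARK 2. Suppose that $P$ is not reversible, but that (1) and (4) hold and the time reversal $P^*$ can be simulated. The reversible kernel $(P+P^*)/2$ also satisfies (4). Theorem 2 remains true if this kernel is used everywhere except in the tour.

**3. The case where $V$ can be evaluated: exponential tails.** A tree from a remote state can be large, so Theorem 2 controls only the mean of $N$. In this section, $X$ is reversible and satisfies (1) and (2), and we compare states through $V$ instead of through trees. Define

$$
u(x)=K\big(x,\{y:V(y)\ge V(x)\}\big),\qquad L(x,dy)=\frac{K(x,dy)\,I\{V(y)>V(x)\}}{1-u(x)}.
$$

From (2), $KV\le\lambda^mV$. Markov's inequality then gives $u\le1/6$, and so $L(x,\mathsf X)\le1/5$.

Let $\pi_1(dy)=[1-u(y)]\pi(dy)$. Since

$$
1-u(y)=h(y)+K\big(y,\{x:V(x)<V(y)\}\big),
$$

the symmetry in (6) yields $\pi_1=h\pi+\pi_1L$. Iteration gives a second representation,

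$$
[1-u(y)]\,\pi(dy)=\sum_{t=0}^\infty(h\pi)L^t(dy). \tag{10}
$$

The unknown factor $1/(1-u)$ can be produced by an explicit Bernoulli factory. Ours is based on the path-counting estimators of Girshick, Mosteller and Savage (1946). Call a block from $x$ *high* if its value is a point $y\in\mathsf X$ with $V(y)\ge V(x)$, and *low* otherwise.

ALGORITHM III.

1. Run Algorithm I. If it fails, start again. Otherwise, call its output $x$.
2. Draw independent blocks from $x$ until the number of low blocks equals six plus twice the number of high blocks. Let $j$ be the number of high blocks. Then do exactly one of the following.
   - (a) With probability $(j+2)/(4j+14)$, return $x$.
   - (b) With probability $3j/(4j+14)$, let $y$ be the first high block. If $V(y)>V(x)$, replace $x$ by $y$ and repeat part 2. If not, start again.
   - (c) With the remaining probability, start again.

**THEOREM 3.** *Assume that $X$ is reversible and satisfies* (1) *and* (2). *Then the output of Algorithm III has distribution exactly $\pi$. Moreover, there is an absolute constant $c>0$ such that*

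$$
\Pr(N>n)\le2\exp\{-c\,\varepsilon(1-\lambda)\,n\}\qquad\forall n\ge0.
$$

The proof requires a bound on the tour length that does not involve $b$ or $V$. Write $\kappa=\varepsilon(1-\lambda)$.

**LEMMA 2.** *Under the assumptions of Theorem* 3, *if $1\le z\le1+\kappa/16$, then*

$$
E(z^\tau)-1\le\frac{2(z-1)}{\varepsilon\pi(C)}.
$$

PROOF. Let $\mathcal E(f)=\langle f,(I-P)f\rangle$. For bounded $f\ge0$, put

$$
D=\|f\|^2-\langle f,Hf\rangle=\mathcal E(f)+\varepsilon\pi(fI_C)\nu(f)\ge\mathcal E(f).
$$

By (1),

$$
\mathcal E(f)\ge\frac\varepsilon2\int_C\pi(dx)\int_{\mathsf X}\nu(dy)\,[f(x)-f(y)]^2\ge\frac\varepsilon2\|fI_C\|^2-\varepsilon\pi(fI_C)\nu(f),
$$

so $\|fI_C\|^2\le2D/\varepsilon$. Since $fI_C\ge0$, we have $\mathcal E(fI_C)\le\|fI_C\|^2$. Hence, by (4),

$$
(1-\lambda)\|fI_{C^c}\|^2\le\mathcal E(fI_{C^c})\le2\mathcal E(f)+2\mathcal E(fI_C)\le6D/\varepsilon .
$$

Together these bounds give $\|f\|^2\le8D/\kappa$, that is, $\langle f,Hf\rangle\le(1-\kappa/8)\|f\|^2$.

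Now let $f_n=\sum_{t=0}^nz^tH^t1$. Since $0\le f_n\le1+zHf_n$ and $z(1-\kappa/8)\le1-\kappa/16$,

$$
\|f_n\|^2\le\|f_n\|+(1-\kappa/16)\|f_n\|^2.
$$

Thus $\pi(f_n)\le\|f_n\|\le16/\kappa$. By (3), $\bar p_t:=\pi(H^t1)=\sum_{s>t}p_s$, and we have shown that $\sum_{t\ge0}z^t\bar p_t\le16/\kappa$. Summation by parts gives

$$
\sum_{t=0}^\infty z^tp_{t+1}=1+(z-1)\sum_{t=0}^\infty z^t\bar p_{t+1}\le2.
$$

The result follows because $E(z^\tau)-1=(z-1)E(\tau)\sum_{t\ge0}z^tp_{t+1}$. $\square$

PROOF OF THEOREM 3. We begin with exactness. Fix $x$ and write $u=u(x)$. The number of low blocks minus twice the number of high blocks is a random walk with increments $1$ and $-2$ and drift $1-3u\ge1/2$. It therefore reaches every level $k\ge1$. By the hitting time theorem [see van der Hofstad and Keane (2008)], it first does so after exactly $j$ high blocks with probability

$$
w_k(j)\,u^j(1-u)^{2j+k},\qquad\text{where }w_k(j)=\frac k{3j+k}\binom{3j+k}j .
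$$

For each $k$, these probabilities sum to one over $j\ge0$. With $w_9(-1)=0$, direct calculation shows that

$$
\frac{j+2}{4j+14}=\frac{w_7(j)}{7w_6(j)},\qquad\frac{3j}{4j+14}=\frac{w_9(j-1)}{w_6(j)}.
$$

Consequently, options (a) and (b) have respective probabilities

$$
\frac17\sum_{j\ge0}w_7(j)u^j(1-u)^{2j+6}=\frac1{7(1-u)},\qquad
\sum_{j\ge1}w_9(j-1)u^j(1-u)^{2j+6}=\frac u{1-u}.
$$

Given a high–low pattern with $j\ge1$, the first high block has distribution $K(x,dy)I\{V(y)\ge V(x)\}/u$. One pass through part 2 thus returns $x$ with probability $1/[7(1-u(x))]$ and moves according to $L(x,\cdot)$. By Lemma 1 and (10), an attempt returns a point of $A$ with probability $q\pi(A)$, where now

$$
q=\frac1{7(m+1)\pi(C)}\ge\frac{1-\lambda}{28\,\pi(C)}.
$$

This proves exactness.

We turn to the cost. The number of blocks in one pass, $B_1$, is stochastically largest when $u=1/6$. It is then the passage time of a fixed random walk with bounded increments and positive drift, so it has an exponential moment. Hence there is an absolute constant $s_0\in(0,1]$ with $E(e^{s_0B_1})\le5/4$ for all $x$. Since $L(x,\mathsf X)\le1/5$,

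$$
E(e^{s_0B_1};\text{ part 2 is repeated})\le\tfrac15+\tfrac14<\tfrac12 .
$$

Let $B$ be the total number of blocks in the passes of one attempt. Summing over the number of passes gives $E(e^{s_0B})\le5/2$ for every initial $x$. By convexity, $E(e^{sB})-1\le2s/s_0$ for $0\le s\le s_0$.

The cost of an attempt is $W=\tau+W_1+W_2$. Here $W_1\le m$ is the cost of the second part of Algorithm I, and $W_2$ is zero if Algorithm I fails and at most $mB$ otherwise. Let $\theta=c\kappa$, where $c=1/[84(6+2/s_0)]$. Then $3\theta m\le s_0$ and $e^{3\theta}-1\le6\theta\le\kappa/16$. Lemmas 1 and 2, and the inequality $e^s-1\le2s$ on $[0,1]$, give

$$
E(e^{3\theta\tau})-1\le\frac{12\theta}{\varepsilon\pi(C)},\qquad
E(e^{3\theta W_1})-1\le\frac{6\theta}{\pi(C)},\qquad
E(e^{3\theta W_2})-1\le\frac{6\theta m/s_0}{(m+1)\pi(C)}.
$$

By convexity, $e^{\theta W}$ is at most the average of these three exponentials. Therefore

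$$
\eta:=E(e^{\theta W})-1\le\frac{(6+2/s_0)\,\theta}{\varepsilon\pi(C)}\le\frac q3 .
$$

Finally, summing over the number of attempts,

$$
E(e^{\theta N})=\frac{E(e^{\theta W};\text{ success})}{1-E(e^{\theta W};\text{ failure})}\le\frac{q+\eta}{q-\eta}\le2,
$$

and Markov's inequality completes the proof. $\square$

**4. The general case: lower bounds.** Fix $\mathsf X$, $C$, $\varepsilon$, $\nu$, $V$, $\lambda$ and $b$, and let $\mathcal P$ be a family of kernels that satisfy (1) and (2) with these data. An *exact sampler for $\mathcal P$* is a randomized procedure that knows $\mathcal P$ and the data, learns about $P$ only by requesting steps, and, for every $P\in\mathcal P$, halts almost surely with an output drawn from the invariant distribution of $P$. It may request steps adaptively from any states, visited or not, and its other computations are free. All the algorithms above are of this kind, as are those of Blanchet and Meng (2005) and Flegal and Herbei (2012).

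**THEOREM 4.** *Let $\varepsilon\in(0,1]$ and $\lambda\in(0,1)$.*

1. *There is a family $\mathcal P$ of reversible kernels on five points such that every exact sampler for $\mathcal P$ satisfies*
$$
\sup_{P\in\mathcal P}E_P(N)\ge\frac1{8\varepsilon(1-\lambda)}.
$$

2. *There is a family $\mathcal P$ of kernels on $\{0,1,2,\ldots\}$ such that every exact sampler for $\mathcal P$ has $E_P(N)=\infty$ for every $P\in\mathcal P$. More precisely,*
$$
\liminf_{n\to\infty}\frac{E_P[\min(N,n)]}{\log n}\ge\frac{\pi(\{1\})^2}{\log(1/\lambda)}>0.
$$

PROOF. Both parts rest on the following observation. Suppose that $P,P'\in\mathcal P$ agree except at one state $y\notin C$, where $P'(y,\cdot)=(1-p)P(y,\cdot)+p\,\xi(\cdot)$ for a probability measure $\xi$. Run the sampler under $P$, and independently mark each request with probability $p$. A run under $P'$ is obtained by answering marked requests at $y$ with draws from $\xi$. The two runs coincide if none of the first $N$ requests is marked, where $N$ refers to the run under $P$. Hence the invariant distributions satisfy

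$$
|\pi(A)-\pi'(A)|\le E_P[1-(1-p)^N]\le p\,E_P[\min(N,1/p)]. \tag{11}
$$

For part 1, put $r=1-\lambda^2$ and $v=2/\lambda$. Let $\mathsf X=\{0,\ldots,4\}$, $C=\{1,2\}$, $\nu=\delta_0$, $b=v$ and $(V(0),\ldots,V(4))=(v,1,1,v,v^2)$. Define

$$
\begin{aligned}
P_p(0,\cdot)&=(1-p)(\lambda^2\delta_0+r\delta_1)+\tfrac p2(\delta_2+\delta_4),\\
P_p(1,\cdot)&=\delta_0,\qquad P_p(2,\cdot)=\varepsilon\delta_0+(1-\varepsilon)\delta_3,\\
P_p(3,\cdot)&=\lambda^2\delta_3+r\delta_2,\qquad P_p(4,\cdot)=\lambda^2\delta_4+r\delta_0 .
\end{aligned}
$$

Condition (1) is clear. Since $r+\lambda^2v<\lambda v$, condition (2) holds for all $p$ in some interval $[0,p_0]$ with $0<p_0<1$. Let $\mathcal P$ consist of these kernels. Detailed balance holds with

$$
\pi_p\propto\left(1,\ (1-p)r,\ \frac p{2\varepsilon},\ \frac{p(1-\varepsilon)}{2\varepsilon r},\ \frac p{2r}\right).
$$

Apply (11) to $P_0$ and $P_p$ with $A=\{3,4\}$, divide by $p$ and let $p\downarrow0$. This gives

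$$
E_{P_0}(N)\ge\frac1{2\varepsilon r(1+r)}\ge\frac1{8\varepsilon(1-\lambda)}.
$$

For part 2, let $C=\{0\}$, $\nu=(\delta_0+\delta_1)/2$, $b=2/\lambda$, $V(0)=1$ and $V(j)=2\lambda^{-j}$ for $j\ge1$. For each probability measure $F$ with $F(V)<2$, define

$$
P_F(0,\cdot)=\nu,\qquad P_F(1,\cdot)=F,\qquad P_F(j,\cdot)=\delta_{j-1}\quad(j\ge2).
$$

These kernels satisfy (1) and (2), and they form $\mathcal P$. The invariant distribution of $P_F$ is proportional to $2F(\{0\})$ at $0$, to $1$ at $1$, and to $F([j,\infty))$ at $j\ge2$. Thus $\pi(\{1\})=1/Z(F)$, where

$$
Z(F)=1+2F(\{0\})+\sum_{j\ge2}F([j,\infty))<\infty .
$$

Note that $Z$ is affine in $F$ and that $Z(\delta_k)=k$ for $k\ge1$.

Fix $F$. For large $n$, let $k_n$ be the largest integer with $2\lambda^{-k_n}<n[2-F(V)]$, so that $k_n\sim\log n/\log(1/\lambda)$. Put $F_n=(1-1/n)F+\delta_{k_n}/n$. Then $F_n(V)<2$ and

$$
Z(F_n)=Z(F)+\frac{k_n-Z(F)}n\to Z(F).
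$$

Applying (11) with $p=1/n$ and $A=\{1\}$ yields

$$
E_{P_F}[\min(N,n)]\ge\frac{k_n-Z(F)}{Z(F)Z(F_n)},
$$

and the result follows. $\square$

Part 1 shows that the bound in Theorem 2 and the exponent in Theorem 3 are optimal up to absolute constants. Part 2 shows that the infinite expected cost of the earlier exact algorithms cannot be avoided in the generality in which they were proposed. The factor $p\log(1/p)$ that drives the proof is familiar from perturbation bounds for geometrically ergodic chains [Ferré, Hervé and Ledoux (2013) and Rudolf and Schweizer (2018)].

REMARK 3. The order $\log n$ in part 2 is also sharp. It is attained by the rejection method of Blanchet and Meng (2005) and Flegal and Herbei (2012) when that method is run with the factory of Huber (2016). For known $a>1$ and $ap\le1/2$, this factory produces a coin of bias $ap$ from at most $19a$ coins of bias $p$ on average.

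Indeed, under (1) and (2) with $V$ bounded on $C$, the results of Roberts and Tweedie (1999) provide known constants $\Gamma<\infty$ and $\beta>1$ with $\Pr(\tau\ge t)\le\Gamma\beta^{-t}$ [see Hobert and Robert (2004), Theorem 2 and Remark 2]. Propose $t$ with probability $(\beta-1)\beta^{-t}$ and accept it with probability $\beta^t\Pr(\tau\ge t)/(2\Gamma)$. This takes $O(\beta^t)$ steps on average. The accepted value has distribution $\{p_t\}$, and drawing from $Q_t$ by rejection takes at most $1/p_t$ steps on average. The number of proposals has finite mean, and $\min(\cdot,n)$ is concave and subadditive, so

$$
E[\min(N,n)]\le O(1)\sum_{t\ge1}\min(1,n\beta^{-t})+\sum_{t\ge1}\min(1,np_t)=O(\log n).
$$

**5. An application to burn-in.** Metropolis–Hastings algorithms, random scan Gibbs samplers and the marginal chains of two-block Gibbs samplers are all reversible. Suppose that (1) and (2) have been established for such a chain and that its split chain can be simulated. Hobert and Robert (2004) proposed replacing burn-in by a draw from a distribution within $\gamma$ of $\pi$. By Theorem 2, the same information suffices to take $\gamma=0$. If $X_0$ is the output of Algorithm II, then the whole run is stationary and its ergodic averages are unbiased, at an expected initial cost of at most $65/[\varepsilon(1-\lambda)]$ steps.

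A user who needs a deterministic limit on the cost can stop Algorithm III after

$$
\left\lceil\frac{\log(2/\gamma)}{c\,\varepsilon(1-\lambda)}\right\rceil
$$

steps, returning an arbitrary state if it has not finished. By Theorem 3, the probability that the result lies in any set $A$ differs from $\pi(A)$ by at most $\gamma$. Unlike the truncation level of Hobert and Robert (2004), this limit involves neither $b$ nor $V$. It remains large when the available $\varepsilon$ or $1-\lambda$ is very small, as happens in many statistical applications. By Theorem 4, a general exact sampler with expected cost of smaller order would have to use more information about the chain.
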